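\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbe}{\mathbb E}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf e}
\allowdisplaybreaks

\title[Sharp thresholds for stochastic flocking]{Sharp flocking thresholds for the stochastic kinetic Cucker--Smale equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q92, 35R60, 60H10}
\keywords{Cucker--Smale model, flocking, multiplicative noise, integral test, moment Lyapunov exponent}

\begin{document}

\begin{abstract}
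We consider the kinetic Cucker--Smale equation whose communication weight $\phi$ is perturbed by a Stratonovich white noise of strength $\sigma$. Ha, Jung and R\"ockner proved mean-square flocking when $\inf\phi>\sigma^2$. For every compactly supported datum that is not already aligned, we show that the $p$-th moment of the velocity fluctuation tends to zero if and only if $\int_1^\infty(\phi(\rho)-p\sigma^2/2)\,d\rho/\rho=+\infty$, and we compute its exponential rate. We also show that all data flock almost surely if and only if $\int_1^\infty\phi(\rho)\,d\rho/\rho=\infty$. When this integral converges and $\phi$ satisfies a mild condition at infinity, every non-aligned datum fails to flock with positive probability.
\end{abstract}

\maketitle

\section{Introduction}

A group of birds, fish or robots can settle on a common velocity without any leader. In the Cucker--Smale (C-S) model \cite{CS}, each agent relaxes to the velocities of the others at a rate $\phi$ that decreases with distance. The model and its kinetic version flock for all compactly supported data when $\int^\infty\phi=\infty$; see \cite{CFRT,HL,HT}. If a white noise common to all agents is added to $\phi$, the one-particle distribution solves
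\begin{equation}\label{spde}
\begin{aligned}
&\partial_t f_t+v\cdot\nabla_x f_t+\nabla_v\cdot(F_a[f_t]f_t)=\sigma\nabla_v\cdot\big((v-v_c)f_t\big)\circ\dot W_t,\\
&F_a[f_t](x,v)=\int_{\bbr^{2d}}\phi(|x_*-x|)(v_*-v)f_t(x_*,v_*)\,dx_*dv_*.
\end{aligned}
\end{equation}
Here $v_c$ is the conserved mean velocity, $W$ is a real Wiener process, and $\sigma>0$.

Choi and Salem \cite{ChS} derived \eqref{spde} as a mean-field limit, and Ha, Jung and R\"ockner \cite{HJR} constructed strong solutions. Both papers prove that the expected velocity variance decays when $\phi_m:=\inf\phi>\sigma^2$. Remark 3.3 of \cite{HJR} points out the difficulty of finding a condition weaker than $\phi_m>0$ even for pathwise flocking, because the support may grow like the exponential of a Wiener process.

At the particle level, related models with common It\^o noise were studied in \cite{AH,CDP,TLY}. For noise of the form in \eqref{spde}, the It\^o correction adds $\sigma^2/2$ to the weight, so almost sure flocking in the It\^o model is an instance of the case $\phi_m>0$. Huang and Zhang \cite{HZ} gave sufficient conditions for flocking in the mean in that model for weights with zero infimum. More recently, algebraically decaying weights were treated in \cite{HWWZ} for a noise that is itself damped by the weight. Reduced stochastic equations on the torus, where the weight is bounded below, were studied in \cite{ACD}. To our knowledge, no necessary and sufficient condition is known for \eqref{spde} with a general nonconstant weight. We therefore ask:
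\begin{itemize}
\item (Flocking in the mean): For which $\phi$ and $\sigma$ does the expected velocity variance tend to zero, and at what rate?
\item (Pathwise flocking): For which $\phi$ does flocking occur almost surely?
\end{itemize}

Both answers come from one family of integral tests:
\begin{equation}\tag{$\mathcal I_p$}
\int_1^\infty\Big(\phi(\rho)-\frac{p\sigma^2}{2}\Big)\frac{d\rho}{\rho}=+\infty .
\end{equation}
First, for $p>0$ and each non-aligned datum, $(\mathcal I_p)$ is equivalent to the decay of the $p$-th moment. The case $p=2$ is the sharp form of the flocking estimate in \cite{HJR}. Second, $(\mathcal I_0)$ is equivalent to almost sure flocking for all data. Third, if $(\mathcal I_0)$ fails, then each non-aligned datum fails to flock with positive probability. Only this third statement needs a further hypothesis, and the hypothesis excludes only weights that are both irregular and very close to the threshold.

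The sufficiency proofs compare the diameters of the support with a two-dimensional system, as Ha and Liu \cite{HL} did in the deterministic case. The main difficulty lies in necessity. Nearby particles always interact strongly, so one must show that a spread-out ensemble does not lose its energy through close pairs. For this we adapt the interaction Morawetz estimate \cite{CKSTT}, logarithmic convexity \cite{AN}, and the doubling of variables \cite{IL}.

Section 2 recalls earlier results and states ours. Section 3 contains pathwise a priori estimates, and Section 4 proves the main theorems. Section 5 gives a summary and the remaining open case. Facts about Brownian motion are collected in Appendix A, and the longest argument is in Appendix B.

\medskip
\noindent{\bf Gallery of notation.} We write $B:=-\sigma W$ and $\phi_M:=\phi(0)$. The initial measure is $\mu_0$, its support is $K$, and points $\alpha,\alpha',\gamma\in K$ are called labels. For a function $F$ on $K$ we put $\delta F:=F_\alpha-F_{\alpha'}$. The norms $\|F\|_2$ and $\|F\|_\infty$ are those of $L^2(\mu_0)$ and $C(K)$, and $\iint$ denotes integration in $(\alpha,\alpha')$ against $\mu_0\otimes\mu_0$. Thus $\iint|\delta F|^2=2\|F\|_2^2$ if $F$ has mean zero. The letters $c,C$ denote positive deterministic constants.

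\section{Preliminaries}

\subsection{The SPDE and previous results}
We work in the following framework $(\mathcal F)$.
\begin{itemize}
\item $(\mathcal F1)$: The weight $\phi:[0,\infty)\to[0,\infty)$ is Lipschitz and nonincreasing.
\item $(\mathcal F2)$: The datum $\mu_0$ is a deterministic, compactly supported probability measure on $\bbr^{2d}$, with $\int x\,d\mu_0=\int v\,d\mu_0=0$ and $\int|v|^2d\mu_0>0$.
\end{itemize}
The centering is a Galilean normalization, and the last condition excludes data that are already aligned. Atomic measures are allowed, so the particle system is included.

The characteristics of \eqref{spde} start from $(X_\alpha,V_\alpha)(0)=\alpha\in K$ and satisfy
\begin{equation}\label{char}
dX_\alpha=V_\alpha\,dt,\qquad dV_\alpha=\int\phi(|X_\gamma-X_\alpha|)(V_\gamma-V_\alpha)\,\mu_0(d\gamma)\,dt+V_\alpha\circ dB .
\end{equation}
For the pair $(X,e^{-B}V)$, this is an ordinary differential equation in $C(K;\bbr^{2d})$ whose right side is locally Lipschitz with linear growth. Hence it has a unique global solution for every continuous path $B$. The solution is adapted, and by symmetry $X$ and $V$ keep mean zero.

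By the chain rule, $\mu_t:=(X,V)(t)_\#\mu_0$ solves \eqref{spde} in the sense of distributions. We call it \emph{the solution}. The measure-valued solutions of \cite{ChS} and the strong solutions of \cite{HJR} are transported by \eqref{char}, so our results apply to them. We set
\[
M_2(t):=\int|v|^2d\mu_t,\qquad D_x(t):=\max_{\alpha,\alpha'}|\delta X(t)|,\qquad D_v(t):=\max_{\alpha,\alpha'}|\delta V(t)|,
\]
and note that $M_2\le D_v^2$.

\begin{theorem}[{\cite[Theorem 2.3]{HJR}}]
Let $\phi$ be smooth, and let $\mu_0$ have a density in $W^{k,\infty}$ with $k\ge1$. Then \eqref{spde} has a strong solution on every bounded time interval. If $\phi_m>\sigma^2$, a global strong solution satisfies $\bbe[M_2(t)]\le M_2(0)e^{-2(\phi_m-\sigma^2)t}$.
\end{theorem}

The lower bound $\bbe[M_2(t)]\ge M_2(0)e^{-2(\phi_M-\sigma^2)t}$ is proved in \cite{ChS}. Together, these bounds leave the range $\phi_m\le\sigma^2<\phi_M$ undecided.

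\subsection{Presentation of main results}
Since $\phi$ is monotone, the integral in $(\mathcal I_p)$ is well defined in $[-\infty,\infty]$.

\begin{theorem}[Flocking in the mean]\label{Tmean}
Assume $(\mathcal F)$ and let $p>0$.
\begin{enumerate}
\item If $(\mathcal I_p)$ holds, then $\bbe[D_v(t)^p]\to0$. Otherwise $\inf_{t\ge0}\bbe[M_2(t)^{p/2}]>0$.
\item In all cases,
\[
\lim_{t\to\infty}\frac1t\log\bbe[M_2(t)^{p/2}]=\lim_{t\to\infty}\frac1t\log\bbe[D_v(t)^p]=p\Big(\frac{p\sigma^2}{2}-\phi_m\Big).
\]
\end{enumerate}
\end{theorem}

In particular, $\bbe[M_2(t)]\to0$ if and only if $\int_1^\infty(\phi(\rho)-\sigma^2)\,d\rho/\rho=+\infty$. The exponent in Theorem 2.1 is exact for every datum.

\begin{definition}
The solution \emph{flocks} along a sample path if $\sup_tD_x(t)<\infty$ and $D_v(t)\to0$.
\end{definition}

\begin{theorem}[Almost sure flocking]\label{Tas}
Assume $(\mathcal F1)$.
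\begin{enumerate}
\item If $(\mathcal I_0)$ holds, then for every datum satisfying $(\mathcal F2)$ the solution flocks almost surely, and $\limsup_{t\to\infty}t^{-1}\log D_v(t)<0$ almost surely. Moreover,
\[
\bbp\Big(\sup_tD_x(t)>R\Big)\le C\exp\Big(-c\int_1^R\phi(\rho)\frac{d\rho}{\rho}\Big),\qquad R\ge1 .
\]
\item If $(\mathcal I_0)$ fails, there is a datum with a $C_c^\infty$ density for which
\begin{equation}\label{fail}
\bbp\Big(\limsup_{t\to\infty}M_2(t)=\infty\Big)>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Failure for every datum]\label{Tall}
Assume $(\mathcal F1)$, and suppose that one of the following holds:
\begin{itemize}
\item[$(\mathcal R1)$] $\int_3^\infty\phi(\rho)(\log\log\rho)^3\,d\rho/\rho<\infty$;
\item[$(\mathcal R2)$] $(\mathcal I_0)$ fails, and $\rho|\phi'(\rho)|=o((\log\rho)^{-2})$ as $\rho\to\infty$ outside a null set.
\end{itemize}
Then \eqref{fail} holds for every datum satisfying $(\mathcal F2)$.
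\end{theorem}

\begin{corollary}\label{Cor}
Assume $(\mathcal F)$, and let $\rho|\phi'(\rho)|$ be nonincreasing for large $\rho$. Then the solution flocks almost surely if and only if $(\mathcal I_0)$ holds.
\end{corollary}

\begin{proof}
The function $b(y):=\phi(e^y)$ is eventually convex. If it is integrable, then $b(y)=o(1/y)$ and $|b'(y)|\le2b(y/2)/y=o(y^{-2})$, so $(\mathcal R2)$ holds. Now apply Theorems \ref{Tas} and \ref{Tall}.
\end{proof}

\begin{remark}
1. Let $\phi(\rho)=(\log(e+\rho))^{-s}$ with $s>0$. Each datum flocks almost surely if and only if $s\le1$. For the weight $\sigma^2+\phi$, the same condition characterizes $\bbe[M_2(t)]\to0$.

2. Let $\phi(\rho)=(1+\rho^2)^{-s/2}$ with $s>0$. For every $\sigma>0$ and every datum, the probability of flocking lies strictly between $0$ and $1$; see Section 4.2 for positivity. Thus arbitrarily weak noise destroys the unconditional flocking of the deterministic model with $s\le1$.

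3. For It\^o noise, all statements apply with $\phi+\sigma^2/2$ in place of $\phi$.
\end{remark}

\section{A priori estimates along characteristics}

Everything in this section holds for each continuous path $B$. We will differentiate maxima over labels. Such a maximum is locally Lipschitz in $t$. Where it is differentiable, its derivative is at most the left derivative at any maximizing label.

\subsection{A comparison system}
Fix $r_0>D_x(0)$ and $w_0\ge D_v(0)$, and define $(r,w)$ by
\begin{equation}\label{rw}
r_t=r_0+\int_0^tw_s\,ds,\qquad w_t=w_0\exp\Big(B_t-\int_0^t\phi(r_s)\,ds\Big).
\end{equation}
This is a globally solvable ordinary differential equation for $(r,\int\phi(r))$. Removing the exponential of the noise from the velocities is a familiar device \cite{AH,HZ}. Here we also remove the weight at the comparison radius. Put
\[
U:=V/w,\qquad Y:=X/r,\qquad q:=w/r,\qquad N:=\|U\|_2,
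\]
\[
k_t(\alpha,\gamma):=\phi(|X_\alpha-X_\gamma|)-\phi(r_t),\qquad(\cL_tF)_\alpha:=\int k_t(\alpha,\gamma)(F_\alpha-F_\gamma)\,\mu_0(d\gamma).
\]
Since $U$ has mean zero, \eqref{char} becomes
\begin{equation}\label{XU}
\dot X=wU,\qquad\dot U=-\cL U,\qquad\dot Y=q(U-Y),\qquad M_2=w^2N^2 .
\end{equation}

\begin{lemma}\label{Lcomp}
For all $t\ge0$ we have $D_x<r$, $D_v\le w$ and $0\le k\le\phi_M$. Consequently $|U|,|\delta U|,|Y|,|\delta Y|\le1$ and $|\dot U|\le\phi_M$. Moreover,
\begin{gather}
\kappa:=-\frac{\dot N}{N}=\frac1{2N^2}\iint k\,|\delta U|^2\in[0,\phi_M],\label{kappa}\\
\|U_t-Y_t\|_\infty\le2r_0/r_t+\phi_Mt .\label{kick}
\end{gather}
\end{lemma}

\begin{proof}
As long as $D_x\le r$, we have $k\ge0$. Then $\max_K\be\cdot U$ is nonincreasing for each unit vector $\be$, so $|\delta U|\le1$ and $r-D_x$ is nondecreasing. Hence $D_x<r$ for all time. Formula \eqref{kappa} follows from the symmetry of $k$. Finally, \eqref{kick} follows from
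\[
r_t(U_t-Y_t)=r_0U_t-X_0+\int_0^tw_s(U_t-U_s)\,ds.\qedhere
\]
\end{proof}

\subsection{Lower bounds for the energy}
The first estimate says that fast pairs spend little time close together.

\begin{lemma}\label{Ldisp}
For $0\le s<t$ and $\ell>0$,
\[
N_t^2\ge\exp\Big(-2\int_s^t(\phi(\ell)-\phi(r_u))_+\,du\Big)N_s^2-\frac{C\ell\,(1+t-s)}{\min_{[s,t]}w},
\]
where $C$ depends only on $\phi_M$.
\end{lemma}

\begin{proof}
The function $\Psi(x)=(\ell^2+|x|^2)^{1/2}$ satisfies $|\nabla\Psi|\le1$ and $\nabla^2\Psi\ge(3\ell)^{-1}\mathbf 1_{|x|\le\ell}\,\mathrm{Id}$. Thus, for each pair of labels,
\[
\frac d{dt}\big[\nabla\Psi(\delta X)\cdot\delta U\big]\ge\frac w{3\ell}\mathbf 1_{|\delta X|\le\ell}|\delta U|^2-2\phi_M .
\]
Therefore $E:=\iint\mathbf 1_{|\delta X|\le\ell}|\delta U|^2$ satisfies $\int_s^twE\,du\le6\ell(1+\phi_M(t-s))$. On the other hand, \eqref{kappa} gives
\[
\frac d{dt}N^2\ge-2(\phi(\ell)-\phi(r))_+N^2-\phi_ME .
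\]
Gr\"onwall's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{Lball}
Let $\varpi(t):=\max_{\alpha,\alpha'}k_t(\alpha,\alpha')|\delta Y|$. For $0\le s\le t$,
\[
\|U_t-U_0\|_\infty\le3\phi_Ms+4r_0/r_s+\int_s^t\varpi(u)\,du .
\]
\end{lemma}

\begin{proof}
The function $Z:=U-Y$ solves $\dot Z=-qZ-\cL Z-\cL Y$, and $\|\cL Y\|_\infty\le\varpi$. At a label maximizing $|Z|$ we have $Z\cdot\cL Z\ge0$. Hence $\frac d{dt}\|Z\|_\infty\le-q\|Z\|_\infty+\varpi$. Since $\dot Y=qZ$, we obtain
\[
\|Z_t\|_\infty+\|Y_t-Y_s\|_\infty\le\|Z_s\|_\infty+\int_s^t\varpi .
\]
So $\|U_t-U_s\|_\infty\le2\|Z_s\|_\infty+\int_s^t\varpi$. Now use \eqref{kick} and $\|U_s-U_0\|_\infty\le\phi_Ms$.
\end{proof}

\section{Asymptotic dynamics of solutions}

\subsection{Proof of Theorem \ref{Tmean}}
Let $\bbp^p$ be the law on path space under which $B$ has variance $\sigma^2$ and drift $p\sigma^2$. For $F\ge0$ depending on the path up to time $t$, the Cameron--Martin formula gives
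\begin{equation}\label{tilt}
\bbe[e^{pB_t}F]=e^{p^2\sigma^2t/2}\,\bbe^p[F].
\end{equation}

\noindent$\bullet$ (Step A: Upper bounds). By Lemma \ref{Lcomp} and \eqref{tilt},
\[
\bbe[D_v(t)^p]\le w_0^p\,\bbe^p\exp\Big(-p\int_0^t\Big(\phi(r_s)-\frac{p\sigma^2}2\Big)ds\Big).
\]
Since $\phi\ge\phi_m$, this gives the upper bound in (2).

Suppose $(\mathcal I_p)$ holds. Then $\phi\ge p\sigma^2/2$, so the exponential is at most $1$. Also $r_s\le r_0+w_0\int_0^se^{B_u}du$, so $\bbp^p$-almost surely $r_s\le e^{(p\sigma^2+1)s}$ for all large $s$. The substitution $\rho=e^{(p\sigma^2+1)s}$ shows that the integral in the exponent tends to $+\infty$. By dominated convergence, $\bbe[D_v(t)^p]\to0$.

\medskip
\noindent$\bullet$ (Step B: Lower bounds when $\phi_m<p\sigma^2$). Choose $a>0$ with $\phi_m+2a<p\sigma^2$. For $L>0$ and $t\ge1$, set
\[
G_t:=\{B_s\ge L+(\phi_m+2a)s\ \text{ for all }s\in[1/2,t]\}.
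\]
Then $\inf_t\bbp^p(G_t)>0$. Put $R:=\frac12w_0e^{L-\phi_M}$, and take $L$ so large that $R\ge e^{4a}$ and $\phi(\sqrt R)\le\phi_m+a/4$. On $G_t$ we have $r_1\ge R$, and therefore
\[
w_s\ge Re^{as},\qquad r_s\ge Re^{a(s-2)},\qquad1\le s\le t .
\]
Let $\ell(s):=\sqrt R\,e^{a\lfloor s\rfloor/4}$, so that $e^{as/4}\le\ell(s)\le r_s$. Then
\[
\Gamma_s:=\int_1^s\big(\phi(\ell(u))-\phi(r_u)\big)du\in[0,a(s-1)/4].
\]
By Lemma \ref{Ldisp}, the quantity $e^{2\Gamma}N^2$ decreases by at most $CR^{-1/2}e^{-aj/4}$ across $[j,(j+1)\wedge t]$. Since $N_1\ge e^{-\phi_M}N_0$, a further increase of $L$ gives $e^{2\Gamma_t}N_t^2\ge c$ on $G_t$. Hence, on $G_t$,
\[
M_2(t)^{1/2}=w_tN_t\ge c\exp\Big(B_t-\int_0^t\phi(e^{as/4})\,ds\Big).
\]
By \eqref{tilt}, we conclude that
\begin{equation}\label{lower}
\bbe[M_2(t)^{p/2}]\ge c\exp\Big(-\frac{4p}a\int_1^{e^{at/4}}\Big(\phi(\rho)-\frac{p\sigma^2}2\Big)\frac{d\rho}\rho\Big).
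\end{equation}
For $t\le1$, the same bound follows from \eqref{kappa}.

This proves the lower bound in (2) when $\phi_m<p\sigma^2$. If $(\mathcal I_p)$ fails, then $\phi_m\le p\sigma^2/2$, and the integral in \eqref{lower} is bounded above. This completes the proof of (1).

\medskip
\noindent$\bullet$ (Step C: The rate when $\phi_m\ge p\sigma^2$). First let $\phi_m>p\sigma^2$. Put $\hat U:=U/N$ and
\[
\kappa^*:=\kappa+\phi(r)=\frac12\iint\phi(|\delta X|)\,|\delta\hat U|^2 .
\]
Then $M_2(t)^{1/2}=M_2(0)^{1/2}\exp(B_t-\int_0^t\kappa^*)$. Since $\partial_t\hat U=-(\cL-\kappa)\hat U$ and $|\delta\dot X|\le w$, we have almost everywhere
\begin{equation}\label{logconv}
\dot\kappa^*\le-2\|(\cL-\kappa)\hat U\|_2^2+[\phi]_{Lip}\,w\le[\phi]_{Lip}\,w .
\end{equation}
Splitting the pairs at distance $\ell$ and using \eqref{kick}, we also get
\[
\kappa^*_s\le\phi(\ell)+\frac{\phi_M}{2N_s^2}\Big(\frac{\ell+4r_0}{r_s}+2\phi_Ms\Big)^2 .
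\]
Given $\e>0$, choose $\ell$ large and then $s$ small, so that $\kappa_s^*\le\phi_m+\e$ whenever $r_s$ is large enough.

With positive $\bbp^p$-probability, $r_s$ is that large and $w_s$ is as small as we wish: it suffices that $B$ rises high and then falls low during $[0,s]$. Furthermore,
\[
\int_s^\infty w_u\,du\le w_s\int_s^\infty e^{B_u-B_s-\phi_m(u-s)}\,du .
\]
The last integral is $\bbp^p$-almost surely finite and independent of the past. So by \eqref{logconv}, with positive $\bbp^p$-probability, $\kappa^*\le\phi_m+2\e$ on $[s,\infty)$. Now \eqref{tilt} gives
\[
\bbe[M_2(t)^{p/2}]\ge c\,e^{p(p\sigma^2/2-\phi_m-2\e)t},
\]
which proves the lower bound in (2).

Finally, let $\phi_m=p\sigma^2$. Apply this bound to $p'<p$, use $\bbe[M_2^{p/2}]\ge\bbe[M_2^{p'/2}]^{p/p'}$, and let $p'\uparrow p$. \qed

\subsection{Proof of Theorem \ref{Tas}}\hfill

\noindent$\bullet$ (Step A: Sufficiency). We use only $\phi>0$ until the last paragraph of this step. Fix an integer $j_0$ with $e^{j_0}>\max(r_0,w_0)$. For $j\ge j_0$, let
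\[
\tau_j:=\inf\{t:\max(r_t,w_t)\ge e^j\}.
\]
On $\{\tau_j<\infty\}$, put $b:=\phi(e^{j+1})$ and $\tilde B_s:=B_{\tau_j+s}-B_{\tau_j}$. As long as $\tau_j+s\le\tau_{j+1}$,
\[
w_{\tau_j+s}\le e^je^{\tilde B_s-bs},\qquad r_{\tau_j+s}\le e^j\Big(1+\int_0^se^{\tilde B_u-bu}du\Big).
\]
Hence $\tau_{j+1}=\infty$ whenever $\tilde B$ lies in the event of Lemma \ref{LDuf}. The strong Markov property yields
\[
\bbp(\tau_{j+1}<\infty)\le\big(1-c\,\phi(e^{j+1})\big)\bbp(\tau_j<\infty).
\]
In particular, $r_\infty<\infty$ with positive probability. On that event, $D_x\le r_\infty$ and $D_v(t)\le w_0e^{B_t-\phi(r_\infty)t}$. So almost surely on that event, the solution flocks at an exponential rate.

Iterating the inequality gives $\bbp(\tau_j<\infty)\le\exp(-c\sum_{i=j_0+1}^j\phi(e^i))$. Comparing the sum with an integral proves the tail bound. Under $(\mathcal I_0)$, the weight is positive and the bound tends to zero, so $r_\infty<\infty$ almost surely. This proves (1).

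\medskip
\noindent$\bullet$ (Step B: Removal of the drift). Let $\bbq$ be the law of a Brownian motion $z$ with variance $\sigma^2$ and $z_0=\log w_0$. On this path space we write $w=e^z$ and $r=r_0+\int e^z$. The next lemma holds for any $r_0,w_0>0$.

\begin{lemma}\label{LGir}
Suppose $(\mathcal I_0)$ fails, and let $w$ solve \eqref{rw}. If $E$ is a Borel set of paths with $\bbq(E)>0$, then $\bbp(\log w\in E)>0$.
\end{lemma}

\begin{proof}
Let $\theta_n$ be the first time at which $z$ equals $n$, and let $\xi_n:=\theta_{n+1}-\theta_n$. By Lemma \ref{Lpath}(i), $\bbq$-almost surely $r_{\theta_n}\ge e^{n/2}$ for all large $n$. Since $\sum_n\phi(e^{n/2})<\infty$, Lemma \ref{Lser} gives $\sum_n\phi(e^{n/2})^2\xi_n<\infty$. Hence
\[
\int_0^\infty\phi(r_t)^2dt<\infty\qquad\bbq\text{-almost surely}.
\]
Let $T$ be the first time at which $\int_0^t\phi(r)^2$ reaches $L$, where $L$ is so large that $\bbq(E\cap\{T=\infty\})>0$.

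By the theorems of Novikov and Girsanov, there is a measure $\bbq'$ equivalent to $\bbq$ under which $z_t-z_0+\int_0^{t\wedge T}\phi(r_s)\,ds$ is a Brownian motion with variance $\sigma^2$. On $\{T=\infty\}$, the pair $(r,e^z)$ is the solution of \eqref{rw} driven by this Brownian motion. Thus $\bbp(\log w\in E)\ge\bbq'(E\cap\{T=\infty\})>0$.
\end{proof}

\noindent$\bullet$ (Step C: Necessity). Let $S$ be the reflection that changes the signs of the first components $x^1$ and $v^1$. Choose a centered, $S$-invariant datum with a $C_c^\infty$ density and support $K_+\cup SK_+$, where $K_+\subset\{x^1>0,\ v^1>0\}$. By uniqueness, the solution keeps this symmetry.

For this step, solve \eqref{rw} with $0<r_0<2\min_{K_+}x^1$ and $w_0=2\min_{K_+}v^1$. For $\alpha,\gamma\in K_+$, put
\[
u_\alpha:=2V^1_\alpha/w,\qquad\phi^-:=\phi(|X_\alpha-X_\gamma|),\qquad\phi^+:=\phi(|X_\alpha-X_{S\gamma}|).
\]
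Then
\[
\dot u_\alpha=\int_{K_+}(\phi^--\phi^+)(u_\gamma-u_\alpha)\,\mu_0(d\gamma)+\Big(\phi(r)-2\int_{K_+}\phi^+\,\mu_0(d\gamma)\Big)u_\alpha .
\]
As long as $2X^1\ge r$ on $K_+$, we have $\phi^+\le\min(\phi^-,\phi(r))$. Since $\mu_0(K_+)=1/2$, both coefficients are then nonnegative. So $u\ge1$ persists, and $2X^1-r$ is nondecreasing on $K_+$.

It follows that $u\ge1$ for all time, and hence $M_2\ge w^2/4$. Since $\limsup_{t\to\infty} z_t=\infty$ holds $\bbq$-almost surely, Lemma \ref{LGir} gives \eqref{fail}. \qed

\subsection{Proof of Theorem \ref{Tall}}
We return to the choice of $r_0,w_0$ made in Section 3. Every continuous path $z$ with $z_0=\log w_0$ equals $\log w$ for exactly one path $B$. So $(X,U)$ is a function of $z$, and all estimates of Section 3 hold for every $z$. Under either hypothesis $(\mathcal I_0)$ fails, and $M_2(\theta_n)=e^{2n}N_{\theta_n}^2$. By Lemma \ref{LGir}, it is enough to prove that
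\begin{equation}\label{goal}
\bbq\big(e^nN_{\theta_n}\to\infty\big)>0 .
\end{equation}

Fix $\eta\in(0,1]$. For all large $n_0$, the event
\[
A:=\{\theta_{n_0}\le\eta,\ r_{\theta_{n_0}}\ge n_0^{-2}e^{n_0}\}
\]
has positive probability. Indeed, $z$ may stay in $(n_0-1,n_0)$ for a time $\eta/2$ before hitting $n_0$. The event $A$ is independent of the increments of $z$ after $\theta_{n_0}$. On the intersection of $A$ with the event in Lemma \ref{Lpath}(i),
\begin{equation}\label{rbound}
n^{-2}e^n\le r_t\le n^6e^n\qquad\text{for }t\in[\theta_n,\theta_{n+1}],\ n\ge n_0 .
\end{equation}

\noindent$\bullet$ (Case $(\mathcal R1)$). Let $b(y):=\phi(e^y)$. Splitting the pairs at distance $n^{-6}e^n$ and using \eqref{rbound}, we find on $[\theta_n,\theta_{n+1}]$ that
\[
\varpi(t)\le\varpi_n:=b(n-6\log n)-b(n+6\log n)+\phi_Mn^{-4}.
\]
Each large $y$ lies in $O(\log y)$ of the intervals $[n-6\log n,n+6\log n]$. Hence, by Fubini's theorem,
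\begin{align*}
\sum_nn(\log n)^2\varpi_n&\le C+C\int_2^\infty y(\log y)^3|b'(y)|\,dy\\
&\le C+C\int_2^\infty b(y)(\log y)^3dy<\infty .
\end{align*}
By the Cauchy--Schwarz inequality, $\sum_n\sqrt{\varpi_n}<\infty$. So Lemma \ref{Lser} gives $\sum_{n\ge n_0}\varpi_n\xi_n\le\eta$ with probability tending to $1$ as $n_0\to\infty$.

Take $\eta$ small and then $n_0$ large. Lemma \ref{Lball} with $s=\theta_{n_0}$ shows that, with positive probability,
\[
\sup_{t\ge\theta_{n_0}}\|U_t-U_0\|_\infty\le(3\phi_M+1)\eta+4r_0n_0^2e^{-n_0}\le N_0/2 .
\]
Then $N_{\theta_n}\ge N_0/2$ for all $n\ge n_0$, which proves \eqref{goal}.

\medskip
\noindent$\bullet$ (Case $(\mathcal R2)$). Now the series $\sum\varpi_n\xi_n$ may diverge because of rare, very long excursions of $z$ below its maximum. During such an excursion the positions hardly move, while $U$ can change substantially. Put
\[
\beta_n:=n^{-3}+\operatorname*{ess\,sup}_{\rho\ge e^{n/2}}\rho|\phi'(\rho)|=o(n^{-2}).
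\]

\begin{proposition}\label{Pmain}
Assume $(\mathcal R2)$, and let $\eta=1$ and $n_0$ be large. If a path lies in $A$ and satisfies (i)--(iv) of Lemma \ref{Lpath}, then $N_{\theta_n}\ge\exp(-n^{1/100})$ for all $n\ge n_0$.
\end{proposition}

The proof is given in Appendix B. These paths form a set of positive probability, so \eqref{goal} follows. \qed

\section{Conclusion}

The tests $(\mathcal I_p)$ describe the long-time behavior of \eqref{spde} for compactly supported data. For $p>0$, the test decides the decay of the $p$-th moment for each datum, and the exponential rate depends on $\phi$ only through $\phi_m$. For $p=0$, it decides whether all data flock almost surely.

One case is left open. Suppose that $(\mathcal I_0)$ fails and that neither $(\mathcal R1)$ nor $(\mathcal R2)$ holds. Then we have proved \eqref{fail} for the symmetric data of Section 4.2, but not for every datum. We expect it to hold in that case as well.

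\appendix

\section{Elementary lemmas}

\begin{lemma}\label{LDuf}
There is $c=c(\sigma,\phi_M)>0$ such that, for $0<b\le\phi_M$,
\[
\bbp\Big(\sup_{s\ge0}(B_s-bs)<1,\ \ I:=\int_0^\infty e^{B_s-bs}ds<1\Big)\ge cb .
\]
\end{lemma}

\begin{proof}
Dufresne's identity \cite{Du} states that $2/(\sigma^2I)$ has the Gamma density $u^{\nu-1}e^{-u}/\Gamma(\nu)$, where $\nu=2b/\sigma^2$. If $B_s-bs$ reaches $1$, then $I\ge eI'$, where by the strong Markov property $I'$ has the law of $I$. So the probability in question is at least
\[
\bbp(I<1)-\bbp(I<1/e)=\frac{\nu}{\Gamma(\nu+1)}\int_{2/\sigma^2}^{2e/\sigma^2}u^{\nu-1}e^{-u}du\ge cb .\qedhere
\]
\end{proof}

From now on we work under $\bbq$, with integers $n>\log w_0$. The $\xi_n$ are independent and identically distributed. By the reflection principle,
\begin{equation}\label{tail}
\bbq(\theta_{n+j}-\theta_n\ge x)\le Cj/\sqrt x .
\end{equation}

\begin{lemma}\label{Lser}
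If $a_n\ge0$ and $\sum\sqrt{a_n}<\infty$, then $\sum a_n\xi_n<\infty$ almost surely.
\end{lemma}

\begin{proof}
By \eqref{tail}, the expectation of $\min(1,a_n\xi_n)$ is at most $C\sqrt{a_n}$.
\end{proof}

\begin{lemma}\label{Lpath}
Let $0\le\beta_n=o(n^{-2})$ and $h=h_n:=\lceil n^{1/20}\rceil$. The following statements depend only on the increments of $z$ after $\theta_{n_0}$. With probability tending to $1$ as $n_0\to\infty$, they hold for all $n\ge n_0$.
\begin{enumerate}
\item[(i)] $\theta_{n+1}-\theta_{n_0}\le n^5$, and $\int_{\theta_n}^{\theta_{n+1}}e^{z_t}dt\ge(n+1)^{-2}e^{n+1}$.
\item[(ii)] $|z_t-z_s|\le n^{3/10}$ whenever $s,t\in[\theta_{n_0},\theta_{n_0}+n^5]$ and $|t-s|\le\sqrt n$.
\item[(iii)] $\prod_{j=n_0}^n(1+12\beta_j\xi_j)\le n^{1/200}$.
\item[(iv)] One of the following holds:
\begin{enumerate}
\item[(a)] $\xi_n\le\sqrt n$;
\item[(b)] $n-h\ge n_0$ and $\theta_{n+1}-\theta_{n-h}\le n^{9/5}$;
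\item[(c)] $n-h\ge n_0$, the times $t_1:=\theta_{n-h}+\sqrt n$ and $t_2:=\theta_{n+1}-\sqrt n$ satisfy $\theta_n\le t_1\le t_2$, and $z<n-h$ on $[t_1,t_2]$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{tail}, the first bound fails with probability $O(n^{-3/2})$. The second holds if $z$ stays in $(n-1,n+1)$ for a time $e^2(n+1)^{-2}$ after $\theta_n$. This fails with probability at most $Ce^{-cn^2}$. Both bounds are summable.

(ii) By the reflection principle and a union bound, the failure probability is at most $Cn^5\exp(-cn^{1/10})$, which is summable.

(iii) By \eqref{tail}, the expectation of $(1+12\beta_j\xi_j)^{1/4}$ is at most $1+C\sqrt{\beta_j}$. Hence
\[
\prod_{j=n_0}^n\frac{(1+12\beta_j\xi_j)^{1/4}}{1+C\sqrt{\beta_j}}
\]
is a nonnegative supermartingale. It stays below $n_0^{1/2000}$ with probability at least $1-n_0^{-1/2000}$. Since $\sqrt{\beta_j}=o(1/j)$, the product of the denominators is at most $n^{1/2000}$ when $n_0$ is large. This gives (iii).

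(iv) There are $O(n_0^{1/20})$ indices $n\ge n_0$ with $n-h<n_0$. By \eqref{tail}, all of them satisfy (a), except with probability $O(n_0^{-1/5})$.

For the other indices, put $\tilde z_s:=z_{\theta_{n-h}+s}-(n-h)$, $\tau:=\theta_{n+1}-\theta_{n-h}$ and $T:=n^{9/5}$. Call $n$ \emph{bad} if $\tau>T$ and $\tilde z_s\ge0$ for some $s\in[\sqrt n,\tau-\sqrt n]$. There are two possibilities.
\begin{itemize}
\item If $s\le T/2$, the first time $\varsigma\ge\sqrt n$ with $\tilde z_\varsigma\ge0$ satisfies $\tau-\varsigma\ge T/2$.
\item If $s>T/2$, the first time $\varsigma\ge T/2$ with $\tilde z_\varsigma\ge0$ satisfies $\tau-\varsigma\ge\sqrt n$.
\end{itemize}
By \eqref{tail} and the strong Markov property at $\varsigma$, each possibility has probability at most $Ch^2n^{-1/4}T^{-1/2}\le Cn^{-21/20}$. This is summable.

If $n$ is not bad and (b) fails, then $t_1\le t_2$ and $z<n-h$ on $[t_1,t_2]$. In particular $\theta_n\notin[t_1,t_2]$, so (a) or (c) holds.
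\end{proof}

\section{A proof of Proposition \ref{Pmain}}

Fix a path as in the proposition. All inequalities below hold once $n_0$ is large, uniformly in the path. Put $\Delta:=1-\log N$. Then $\Delta\ge1$ and $\dot\Delta=\kappa\ge0$, and
\[
\Delta(\theta_{n_0})\le1+\phi_M-\log N_0 .
\]
We claim that if $n\ge n_0$ and $\Delta(\theta_n)\le n^{1/100}$, then
\begin{equation}\label{rec}
\Delta(\theta_{n+1})\le\Delta(\theta_n)(1+12\beta_n\xi_n)(1+Cn^{-6/5}).
\end{equation}
Given this, induction and Lemma \ref{Lpath}(iii) yield $\Delta(\theta_{n+1})\le Cn^{1/200}\le n^{1/100}$ for all $n\ge n_0$, which proves the proposition.

Fix $n$ and write $\beta=\beta_n$. We have $n^{-3}\le\beta\le n^{-2}$ and $\beta\xi_n\le n^{1/200}$, and
\begin{equation}\label{reg}
\phi(\rho)-\phi(\rho')\le\beta\log(\rho'/\rho)\qquad\text{for }e^{n/2}\le\rho\le\rho' .
\end{equation}

\noindent$\bullet$ (Step A: Short intervals). Let $s\in[\theta_n,\theta_{n+1}]$ satisfy $\theta_{n+1}-s\le\sqrt n$ and $\Delta(s)\le h/10$. By Lemma \ref{Lpath}(ii), $w\ge\exp(n-n^{3/10})$ on $[s,\theta_{n+1}]$.

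Take $\ell=\exp(n-2n^{3/10})$. By \eqref{rbound} and \eqref{reg}, $(\phi(\ell)-\phi(r))_+\le3n^{-17/10}$. Lemma \ref{Ldisp} then gives
\[
N_{\theta_{n+1}}^2\ge e^{-6n^{-6/5}}N_s^2-C\sqrt n\,e^{-n^{3/10}} .
\]
Since $N_s^2\ge e^{-h/5}$, we obtain
\begin{equation}\label{short}
\Delta(\theta_{n+1})\le\Delta(s)+4n^{-6/5}.
\end{equation}
This proves \eqref{rec} in case (a). From now on we assume (b) or (c).

\medskip
\noindent$\bullet$ (Step B: Doubling of variables). Put $\ell:=e^{n-3h}$. On $[\theta_{n-h},\theta_{n+1}]$, \eqref{rbound} gives $\ell/r\le e^{-h}$ and $0\le\log(r/\ell)\le4h$. For $\iota\in\{0,1\}$ and a nonnegative function $\lambda(t)$, set
\[
Z:=U-\iota Y,\qquad\Xi(t):=\max_{\alpha,\alpha'}\big(|\delta Z|-\lambda|\delta Y|\big)\ge0 .
\]
Suppose $\Xi(t)>0$. Let $(\alpha,\alpha')$ be a maximizing pair, and let $\be:=\delta Z/|\delta Z|$. We show that
\begin{equation}\label{dbl}
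\be\cdot\delta\dot U\le(\lambda+\iota+4h\iota)\beta|\delta Y|+(\lambda+3\iota)\phi_Me^{-h}.
\end{equation}
Maximality and the triangle inequality give, for every label $\gamma$,
\[
\be\cdot(U_\gamma-U_\alpha)\le(\lambda+\iota)|Y_\gamma-Y_\alpha|,\qquad\be\cdot(U_{\alpha'}-U_\gamma)\le(\lambda+\iota)|Y_\gamma-Y_{\alpha'}| .
\]
Write $k=k_t(\alpha,\gamma)$ and $k'=k_t(\alpha',\gamma)$. Then $\be\cdot\delta\dot U$ is the integral over $\gamma$ of
\[
-(k\wedge k')\,\be\cdot\delta U+(k-k')_+\,\be\cdot(U_\gamma-U_\alpha)+(k'-k)_+\,\be\cdot(U_{\alpha'}-U_\gamma).
\]

For the first term, we have $-\be\cdot\delta U\le\iota|\delta Y|$ and $k\wedge k'\le\phi(|\delta X|/2)-\phi(r)$. Distinguishing whether $|\delta X|\ge2\ell$, we bound this term by $\iota(4h\beta|\delta Y|+2\phi_Me^{-h})$.

At most one of the other two terms is nonzero. With $\rho=|X_\gamma-X_\alpha|$, distinguish whether $\rho\ge\ell$ and use \eqref{reg} to get
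\[
(k-k')_+\,\rho\le\big(\phi(\rho)-\phi(\rho+|\delta X|)\big)\rho\le\beta|\delta X|+\phi_M\ell .
\]
The same bound holds with $\alpha$ and $\alpha'$ exchanged. Dividing by $r$ and adding the terms proves \eqref{dbl}.

\medskip
\noindent$\bullet$ (Step C: Expansion regularizes the velocities). Consider times
\[
\theta_{n-h}\le t\le t_*:=\min(\theta_{n+1},\theta_{n-h}+n^{9/5}).
\]
Take $\iota=1$ and $\lambda=5h\beta(t-\theta_{n-h})$, so that $\lambda\le1/2$. Since $\dot Z=\dot U-qZ$ and $\dot Y=qZ$, inequality \eqref{dbl} gives almost everywhere
\[
\dot\Xi\le-\tfrac12q\,\Xi+4\phi_Me^{-h}.
\]
Here $\Xi(\theta_{n-h})\le2$ and $q=\dot r/r$. By \eqref{rbound}, for $t\in[\theta_n,t_*]$ we get $\Xi\le2n^4e^{-h/2}+4\phi_Mn^2e^{-h}\le e^{-h/3}$. Thus, for all pairs,
\begin{equation}\label{lip}
|\delta U|\le2|\delta Y|+e^{-h/3}\qquad\text{on }[\theta_n,t_*].
\end{equation}

We deduce that
\begin{equation}\label{ray}
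\kappa\le6\beta\Delta\qquad\text{on }[\theta_n,t_*],\ \text{as long as }\Delta\le h/10 .
\end{equation}
Pairs with $|\delta Y|\ge N$ have $k\le\beta\Delta$ by \eqref{reg}, so they contribute at most $\beta\Delta$ to \eqref{kappa}.

For pairs with $|\delta Y|<N$, distinguish whether $|\delta X|\ge e^{n/2}$ to get
\[
k|\delta Y|^2\le\beta|\delta Y|^2\log(1/|\delta Y|)+\phi_Mn^4e^{-n}\le\beta N^2\Delta+\phi_Mn^4e^{-n}.
\]
By \eqref{lip}, $|\delta U|^2\le8|\delta Y|^2+2e^{-2h/3}$. So these pairs contribute at most $4\beta\Delta+Ce^{-2h/3+h/5}\le5\beta\Delta$. This proves \eqref{ray}.

Since $\beta(t_*-\theta_n)\le n^{-1/5}$ and $\Delta(\theta_n)\le n^{1/100}$, the condition $\Delta\le h/10$ persists on $[\theta_n,t_*]$. In case (b) we have $t_*=\theta_{n+1}$, and
\[
\Delta(\theta_{n+1})\le\Delta(\theta_n)e^{6\beta\xi_n}\le\Delta(\theta_n)(1+12\beta\xi_n).
\]
This proves \eqref{rec} in case (b). In case (c) we have $t_1\le t_*$ and $t_1-\theta_n\le\sqrt n$, so
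\begin{equation}\label{t1}
\Delta(t_1)\le\Delta(\theta_n)\,e^{6n^{-3/2}} .
\end{equation}

\noindent$\bullet$ (Step D: The long excursion). Assume (c). On $[t_1,t_2]$ we have $w\le e^{n-h}$, and hence $q\le n^2e^{-h}$. Take $\iota=0$ and $\lambda=2e^{\beta(t-t_1)}$, so that $\lambda\le e^{h/10}$. By \eqref{lip}, $\Xi(t_1)\le e^{-h/3}$. By \eqref{dbl} and $|\delta\dot Y|\le2q$, we have $\dot\Xi\le\lambda(\phi_Me^{-h}+2q)$. Since $t_2-t_1\le n^5$, it follows that
\begin{equation}\label{lip2}
|\delta U|\le e^{h/10}|\delta Y|+2e^{-h/3}\qquad\text{on }[t_1,t_2].
\end{equation}

During $[t_1,t_2]$, the radius $r$ and each distance $|\delta X|$ change by at most $n^5e^{n-h}$. For $t$ in this interval we consider two kinds of pairs.
\begin{itemize}
\item If $|\delta X(t)|\le e^{n-h/2}$, then \eqref{lip2} and \eqref{rbound} give $|\delta U(t)|\le3e^{-h/3}$.
\item Otherwise, \eqref{reg} gives $|k_t-k_{t_1}|\le C\beta n^5e^{-h/2}\le e^{-h/3}$.
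\end{itemize}
Hence $\|(\cL_t-\cL_{t_1})U_t\|_\infty\le Ce^{-h/3}$.

The operator $\cL_{t_1}$ is bounded, self-adjoint and nonnegative on $L^2(\mu_0)$. So Duhamel's formula gives
\[
\big\|U_{t_2}-e^{-(t_2-t_1)\cL_{t_1}}U_{t_1}\big\|_2\le Cn^5e^{-h/3}\le e^{-h/4}.
\]
By the spectral theorem, Jensen's inequality and \eqref{ray},
\[
\big\|e^{-(t_2-t_1)\cL_{t_1}}U_{t_1}\big\|_2\ge N_{t_1}e^{-(t_2-t_1)\kappa(t_1)}\ge N_{t_1}e^{-6\beta\xi_n\Delta(t_1)} .
\]
The right side is at least $e^{-h/20}$, because $\Delta(t_1)(1+6\beta\xi_n)\le Cn^{1/50}$. Therefore
\[
\Delta(t_2)\le\Delta(t_1)(1+6\beta\xi_n)+2e^{-h/5}\le h/10 .
\]
Combining this with \eqref{t1}, and with \eqref{short} for $s=t_2$, gives \eqref{rec} in case (c). \qed

\end{document}
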